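\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Dim}{\underline{\dim}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nt}{\tilde{\mathfrak{n}}^{+}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
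\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Defining relations for 1-cyclic perfect complexes]{Defining relations for Lie algebras of 1-cyclic perfect complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruan, Sheng and Zhang attached to a Dynkin quiver $Q$ a Hall Lie algebra $\nt$ of 1-cyclic perfect complexes. They found quadratic and cubic relations among its generators, and showed that these are defining relations in type $\mathbb A$. We prove that they are defining relations in every Dynkin type. More generally, $\nt$ can be defined for any finite acyclic quiver, and we prove that the same relations present it if and only if there is at most one path between any two vertices. For every acyclic quiver, $\nt$ realizes the root multiplicities of the corresponding Kac--Moody algebra. For the acyclic triangle, $\nt$ has no finite presentation.
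\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Ringel \cite{R} recovered the positive part of a simple Lie algebra from the Hall polynomials of a Dynkin quiver. For arbitrary acyclic quivers, Schofield \cite{Sch} and Lusztig \cite{L} obtained the positive part of the Kac--Moody algebra by using Euler characteristics in place of point counts. Bridgeland \cite{Br} later realized the whole quantum group by means of 2-cyclic complexes of projective modules.

The category $C^1(\mathscr P)$ of 1-cyclic complexes of projective modules was described by Ringel and Zhang \cite{RZ}. For a Dynkin quiver $Q$, Ruan, Sheng and Zhang \cite{RSZ} proved that it has Hall polynomials, and studied the Hall Lie algebra $\nt$ spanned by its non-acyclic indecomposable objects. They showed that $\nt$ is generated by the complexes $C_{P_i}=(P_i,0)$, and that these satisfy the relations (a)--(c) below. They proved that these relations are defining when $Q$ is of type $\mathbb A$, when $Q$ is bipartite, and in an example of type $\mathbb D_4$. The other orientations in types $\mathbb D$ and $\mathbb E$ were left open.

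Zhang \cite{Z} subsequently found minimal generators of the whole Hall algebra of $C^1(\mathscr P)$ in Dynkin type, computed relations among them, and identified its degenerate form with an enveloping algebra. Chen and Hu \cite{CH} studied commutation relations between projectives and their shifts in a Hall algebra of two-term complexes, again in Dynkin type. We know of no further case in which the defining relations of $\nt$ have been determined.

\subsection{Main results}
Let $Q$ be a finite acyclic quiver with vertex set $I$. We define $\nt$ as the Lie algebra generated by the $C_{P_i}$ in the Hall algebra of constructible functions on $C^1(\mathscr P)$. For Dynkin quivers this is the Lie algebra of \cite{RSZ}; see Remark \ref{dynkin}.

The \emph{path matrix} $(a_{ij})$ has $a_{ij}=-a_{ji}=1$ when there is a nontrivial path from $i$ to $j$, and its other entries are zero. Let $\fL$ be the Lie algebra with generators $e_i$, $i\in I$, and the relations of \cite{RSZ}:
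\begin{itemize}
\item[(a)] $(\ad e_i)^2(e_j)=0$ whenever $|a_{ij}|=1$;
\item[(b)] $[e_i,[e_j,e_k]]=[e_k,[e_i,e_j]]=0$ whenever $a_{ij}a_{jk}=1$;
\item[(c)] $[e_i,e_j]=0$ whenever $a_{ij}=0$.
\end{itemize}
We call $Q$ a \emph{multitree} if there is at most one path between any two vertices. Every orientation of a tree is a multitree, and so is every bipartite quiver without multiple arrows.

\begin{theorem*}[A]
The assignment $e_i\mapsto C_{P_i}$ extends to an isomorphism $\fL\cong\nt$ if and only if $Q$ is a multitree. In particular, {\rm(a)--(c)} are defining relations of $\nt$ for every Dynkin quiver, and for every orientation of an affine or wild tree.
\end{theorem*}

It follows that, in Dynkin type, the Lie algebras $\nt$ are classified by comparability graphs (Corollary \ref{graph}).

One stated aim of \cite{RSZ} was to realize the positive roots of a Kac--Moody algebra by 1-cyclic complexes. Our second result does so, with multiplicities and for all acyclic quivers. For a module $M$, let $C_M$ be the 1-cyclic complex given by its minimal projective resolution. Let $\nt(d)$ be the space of elements of $\nt$ supported on the $C_M$ with $\Dim M=d$.

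\begin{theorem*}[B]
For every finite acyclic quiver $Q$, we have $\nt=\bigoplus_d\nt(d)$ as a vector space, and $\dim\nt(d)$ is the multiplicity of $d$ as a positive root of the Kac--Moody algebra of $Q$.
\end{theorem*}

Beyond multitrees, one cannot always repair the presentation by a different finite list of relations.

\begin{theorem*}[C]
If $Q$ has the three arrows $1\to2$, $2\to3$ and $1\to3$, then $\nt$ is not finitely presented.
\end{theorem*}

We do not determine the defining relations for general quivers with parallel paths, and we do not treat the Hall algebra at $q\ne1$.

For the proofs we replace each vertex of $Q$ by an infinitely long path. This gives a Kac--Moody nilradical $\fu$ with an action of $\mathfrak{gl}_\infty$, whose homology is given by the Kostant--Garland--Lepowsky formula \cite{GL}. The main point is that the homogeneous components of $\fu$ are \emph{injective} tensor modules. This lets us transport the formula to a subalgebra of $\fu$ that is a Hall Lie algebra of two-term complexes. The results on tensor modules that we use, and the idea of specializing Littlewood complexes, come from \cite{DPS,SS,SSW}.

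Section 2 sets up the Hall algebras and compares them. Section 3 contains the homology computation. Theorem B is proved in Section 4, and the ``if'' part of Theorem A in Section 5. Section 6 gives the ``only if'' part and Theorem C.

\subsection{Notations}
We work over $\C$ and put $A=\C Q$. The indecomposable projective modules are the $P_i$, and $\Hom_A(P_j,P_i)$ has the paths from $i$ to $j$ as a basis. For $\gamma\in\mathbb N^I$ put $P(\gamma)=\bigoplus P_i^{\gamma_i}$ and $|\gamma|=\sum\gamma_i$. The standard basis of $\mathbb Z^I$ is $(\alpha_i)$.

We write $i>j$ if $a_{ij}=1$. Equal vertices count as comparable. If there is an arrow $i\to j$, then $i$ is a \emph{parent} of $j$ and $j$ is a \emph{child} of $i$. Sums $\sum_{i\to j}$ run over arrows.

Let $\mathfrak g(Q)$ be the derived Kac--Moody algebra of $Q$, with positive part $\mathfrak n^+(Q)$ and symmetric Euler form $(\,,\,)$. Every root $\theta$ has $(\theta,\theta)\le2$, with equality exactly for the real roots. For $i\neq j$, the number $(\Dim P_i,\Dim P_j)$ counts the paths between $i$ and $j$.

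For a partition $\lambda$, we write $\lambda^T$ for its transpose, $\rk\lambda$ for the number of its diagonal boxes, and $\leg\lambda$ for the number of boxes strictly below the diagonal. Thus $|\lambda|=\rk\lambda+\leg\lambda+\leg\lambda^T$.

\section{Lie algebras associated to perfect complexes}

\subsection{Hall algebras}
We use three kinds of exact categories: module categories of quivers; the category $C^1(\mathscr P)$ of pairs $(P,\partial)$ with $P$ projective and $\partial^2=0$; and the category $\cE$ of radical maps $\delta:P^-\to P^+$ between projective modules, with commutative squares as morphisms. In the last two, a subobject is a subcomplex whose terms are direct summands.

Once we fix the dimension vector, or the underlying projective modules, the objects form a variety. The Hall algebra $\cH(\mathcal A)$ is spanned by the constructible functions on these varieties that are constant on isomorphism classes. Its product is the Euler characteristic integral
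$$(f*g)(Z)=\int_{Z'\subset Z}f(Z/Z')\,g(Z')\,d\chi$$
(see \cite{Rie,J}). The integral of a $\C^*$-invariant function can be computed on the fixed locus. Suppose that $f$ and $g$ are supported on indecomposables, and that $Z=Z_1\oplus Z_2$ with both summands nonzero. Scaling $Z_2$ gives $(f*g)(Z)=f(Z_1)g(Z_2)+f(Z_2)g(Z_1)$. Hence $[f,g]$ is again supported on indecomposables.

\begin{theorem}[{\cite{Sch}, \cite[\S10]{L}, \cite{GK}}]\label{SL}
For an acyclic quiver $Q$, the characteristic functions of the simple modules generate a Lie algebra isomorphic to $\mathfrak n^+(Q)$, and they correspond to the Chevalley generators. The Serre relations are defining relations of this Lie algebra.
\end{theorem}

A map $\delta:P^-\to P^+$ of projectives gives a 1-cyclic complex $C_\delta=\left(P^+\oplus P^-,\left(\begin{smallmatrix}0&\delta\\0&0\end{smallmatrix}\right)\right)$. Let $\delta_M$ be the minimal projective resolution of $M$, and put $C_M=C_{\delta_M}$. By \cite[Theorem 1]{RZ}, the indecomposable objects of $C^1(\mathscr P)$ are the $C_M$ with $M$ indecomposable and the $K_{P_i}=C_{\mathrm{id}_{P_i}}$. We identify an object with the characteristic function of its isomorphism class.

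\begin{definition}
The Lie algebra $\nt=\nt(Q)$ is the Lie subalgebra of $\cH(C^1(\mathscr P))$ generated by the $C_{P_i}$. It is $\mathbb N^I$-graded, with $C_{P_i}$ in degree $\alpha_i$.
\end{definition}

\subsection{Two-term complexes}
Since $A$ is hereditary, the indecomposable objects of $\cE$ are the $y_i=(P_i\to0)$ and the $\delta_M$ with $M$ indecomposable. Put $x_i=(0\to P_i)$. Let $\fM\subset\cH(\cE)$ be the Lie algebra generated by all $x_i$ and $y_i$. It is graded by the types of $P^+$ and $P^-$. The numbers of indecomposable summands of $P^+$ and of $P^-$ are called the \emph{$x$-degree} and the \emph{$y$-degree}. By considering supports we get
\begin{equation}\label{comm}
[x_i,x_j]=[y_i,y_j]=0,\qquad [x_i,y_j]=0\ \text{ unless }i>j.
\end{equation}
Thus $\fM=\fN\rtimes Y$, where $Y=\bigoplus\C y_i$ and $\fN$ is the part of positive $x$-degree. The Lie algebra $\fN$ is generated by its part $\fN_1$ of $x$-degree one. Its elements are supported on the $\delta_M$, so it is also graded by $d=\Dim M$. We write $\fN(d)$ for these components.

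\begin{proposition}\label{pi}
The formula $\pi(f)(\delta)=f(C_\delta)$ defines an embedding $\pi:\nt\to\fM$ of Lie algebras with $\pi(C_{P_i})=x_i+y_i$. Moreover, $\nt=\bigoplus_d\nt(d)$ and $\dim\nt(d)=\dim\fN(d)$.
\end{proposition}
\begin{proof}
Scaling $P^-$ defines a $\C^*$-action on the variety of subobjects of $C_\delta$. It preserves the isomorphism types of subobjects and quotients, because every 1-cyclic complex $(P,\partial)$ is isomorphic to $(P,t\partial)$ for $t\neq0$. Its fixed points are the subobjects of $\delta$ in $\cE$. So $\pi$ is multiplicative. It is injective on $\nt$, because elements of $\nt$ are supported on indecomposables, and vanish on $K_{P_i}$ since $\nt$ is zero in degree $2\alpha_i$.

By \eqref{comm}, $[y_k,x_i+y_i]$ equals $[x_k+y_k,x_i+y_i]$ if $i>k$, and is zero otherwise. Hence $Y$ normalizes $\pi(\nt)$, and $\fM=\pi(\nt)\oplus Y$. The projection $\pi(\nt)\to\fN$ along $Y$ is therefore bijective. It sends $\pi(f)$ to the function $\delta_M\mapsto f(C_M)$, which proves the last assertion.
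\end{proof}

\subsection{Subdivided quivers}
For $m\ge1$, form $Q^{(m)}$ by replacing each vertex $i$ with a path
$$(i,1)\to(i,2)\to\cdots\to(i,m)\to(i,-m)\to\cdots\to(i,-2)\to(i,-1),$$
and each arrow $i\to j$ with an arrow $(i,-1)\to(j,1)$. For $m=1$ we write $i'=(i,1)$ and $i''=(i,-1)$, and we denote the Chevalley generators by $e_{i'}$ and $e_{i''}$.

In $Q^{(1)}$ we have $\Hom(P_{j'},P_{i'})=\Hom(P_{j''},P_{i''})=\Hom_A(P_j,P_i)$, while $\Hom(P_{j'},P_{i''})$ is the radical part of $\Hom_A(P_j,P_i)$. So $\cE$ is equivalent to the category of maps from sums of the $P_{j'}$ to sums of the $P_{i''}$. Under this equivalence, an injective $\delta$ becomes the minimal projective resolution of a $Q^{(1)}$-module $M(\delta)$. Let $\mathcal C$ be the class of these modules. For $f\in\cH(\cE)$ supported on injective maps, put $\iota(f)(M(\delta))=f(\delta)$, and let $\iota(f)$ vanish outside $\mathcal C$.

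\begin{lemma}\label{iota}
The map $\iota$ is injective and multiplicative.
\end{lemma}
\begin{proof}
Injectivity is clear. The horseshoe resolution of an extension of two modules in $\mathcal C$ again has the required form, so it is minimal and $\mathcal C$ is closed under extensions.

Let $0\to R'\to R''\to M\to0$ be the resolution of $M\in\mathcal C$. Subobjects of $R'\to R''$ whose quotient is an injective map give submodules $N\subset M$ with $N,M/N\in\mathcal C$. It suffices to show that each fibre of this correspondence has Euler characteristic $1$.

Fix $N$ and a projective cover $p:R\to N$. The lifts $R\to R''$ of $p$ form an affine space. By minimality of the horseshoe resolution, every lift is a split monomorphism, and its image together with the intersection of that image with $R'$ is a subobject in the fibre. Every point of the fibre arises in this way. Two lifts give the same point exactly when they differ by an element of $1+\Hom(R,\ker p)$, which is also an affine space. The claim follows.
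\end{proof}

Call $d\in\mathbb N^I$ \emph{local with top $s$} if $d_s=1$ and $d_j\le\sum_{i\to j}d_i$ for all $j\ne s$. These are exactly the dimension vectors of the nonzero quotients of $P_s$. For such $d$, put
$$z_d=\Big(\prod_{j\ne s}(\ad e_{j''})^{d_j}(\ad e_{j'})^{d_j}\Big)e_{s''}\in\mathfrak n^+(Q^{(1)}),$$
where the factor for $i$ is applied before the factor for $j$ whenever $i>j$. We regard $z_d$ as a function by Theorem \ref{SL}.

\begin{lemma}\label{zd}
The $z_d$ are nonzero and span $\iota(\fN_1)$. Hence $\iota$ identifies $\fN$ with the subalgebra of $\mathfrak n^+(Q^{(1)})$ that they generate.
\end{lemma}
\begin{proof}
The space $\fN_1$ is spanned by the elements $\prod_k(\ad y_k)^{\gamma_k}x_s$. A radical map $\delta:P(\gamma)\to P_s$ is indecomposable exactly when it is injective. On such a map only the term $y_{k_1}*\cdots*y_{k_r}*x_s$ of the expanded commutator contributes, and its value is $\prod\gamma_k!$. So our element is a multiple of the characteristic function of the resolutions of the quotients of $P_s$ of dimension $d=\Dim P_s-\Dim P(\gamma)$. The map $\iota$ takes this function to the characteristic function of the quotients of $P_{s''}$ with dimensions $0,1$ at $s',s''$, and $d_j,d_j$ at $j',j''$ for $j\ne s$.

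Each step in the definition of $z_d$ applies some $(\ad e_v)^n$, where the vertex $v$ is a sink of the enlarged support. On an indecomposable module $M$, the value of $(\ad e_v)^nf$ is then $(-1)^nn!\,f(M/M_v)$. Such an $M$ is a quotient of $P_{s''}$ if and only if $M/M_v$ is. By induction, $z_d$ is a nonzero multiple of the same characteristic function.
\end{proof}

\section{A nilradical of infinite rank and its homology}

\subsection{Tensor modules}
Let $V$ have basis $\ve_r$, $r\in\mathbb Z\setminus\{0\}$, and let $V_*$ be the span of the dual basis. The Lie algebra $\mathfrak{gl}_\infty$ is spanned by the matrix units $E_{pq}$. Let $\mathbb T$ be the category of subquotients of finite sums of the modules $T^{r,s}=V^{\otimes r}\otimes V_*^{\otimes s}$. Let $L_{\lambda,\mu}$ be the direct limit of the irreducible $\mathfrak{gl}_{2m}$-modules of highest weight $(\lambda_1,\lambda_2,\dots,-\mu_2,-\mu_1)$. We write $S_\lambda$ and $S_{\lambda/\nu}$ for Schur and skew Schur functors.

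\begin{theorem}[{\cite{DPS}, \cite[\S3]{SS}}]\label{tensor}
The injective objects of $\mathbb T$ are the finite direct sums of the modules $S_\lambda V\otimes S_\mu V_*$. In particular they are closed under tensor products. The simple module $L_{\lambda,\mu}$ has a minimal injective resolution with $k$-th term
$$\bigoplus_{\nu\subset\lambda\cap\mu^T,\ |\nu|=k}S_{\lambda/\nu}V\otimes S_{\mu/\nu^T}V_* .$$
\end{theorem}

Put $\phi_0=\ve_1^*$ and $\phi_1=\ve_{-1}^*$, so that $\phi_t(\ve_{-1})=t$. For $t=0,1$, let $\mathfrak k_t\subset\mathfrak{gl}_\infty$ be the annihilator of $\ve_{-1}$ and $\phi_t$, and let $F_t$ be the left exact functor of $\mathfrak k_t$-invariants. (The functor $F_1$ is a specialization functor in the sense of \cite{SS}.) The element $E_{-1,-1}$ normalizes $\mathfrak k_0$. We call its eigenvalue on $F_0(M)$ the \emph{$x$-degree}.

\begin{lemma}\label{F}
We have $F_t(T^{r,s})=\C\,\ve_{-1}^{\otimes r}\otimes\phi_t^{\otimes s}$. Consequently, on injective modules $F_t$ commutes with tensor products and exterior powers, and $\dim F_0(M)=\dim F_1(M)$.
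\end{lemma}
\begin{proof}
The algebra $\mathfrak k_t$ is spanned by the $E_{pq}$ with $q\neq-1$ and $\ve_p^*\ne\phi_t$. Given an invariant tensor, choose an index $z\ne\pm1$ that does not occur in it. Applying $E_{zq}$ shows that no $\ve_q$ with $q\ne-1$ occurs. Applying $E_{pz}$ shows that no $\ve_p^*\neq\phi_t$ occurs. The other assertions follow by passing to direct summands.
\end{proof}

\subsection{The Lie algebra $\fu$}
Let $\beta_{i,r}$ be the dimension vector of the projective $Q^{(m)}$-module at $(i,r)$. These vectors form a basis of the root lattice. The simple roots are the differences of the $\beta_{i,r}$ for consecutive $r$, together with
$$\sigma_i=\beta_{i,-1}-\sum_{i\to j}\beta_{j,1}.$$
The pairings between the $\beta_{i,r}$ do not depend on $m$, and
$$\Big(\sum g_{j,r}\beta_{j,r},\ \beta_{i,p}-\beta_{i,q}\Big)=g_{i,p}-g_{i,q}.$$
Thus $\bigoplus_{i\in I}\mathfrak{gl}_{2m}$ acts on $\mathfrak g(Q^{(m)})$. For $p\ne q$, the matrix unit $E^i_{pq}$ acts as a root vector for $\beta_{i,p}-\beta_{i,q}$, and $E^i_{pp}$ acts by the coordinate $g_{i,p}$. The \emph{degree} of a root is the vector $d$ of the coefficients of the $\sigma_i$ in it. Let $\fu^{(m)}$ be the sum of the positive root spaces of nonzero degree.

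We use the following standard fact.
\begin{itemize}
\item[$(*)$] If $\theta_1,\dots,\theta_n$ are linearly independent real roots with $(\theta_a,\theta_b)\le0$ for $a\ne b$, then root vectors for the $\pm\theta_a$ generate the derived Kac--Moody algebra with Cartan matrix $((\theta_a,\theta_b))$.
\end{itemize}
Indeed, $\theta_a-\theta_b$ is not a root, so the Serre relations hold. The kernel of the resulting homomorphism is a graded ideal that meets the Cartan subalgebra trivially, so it is zero.

By $(*)$, the inclusions of lattices lift to embeddings $\mathfrak g(Q^{(m)})\subset\mathfrak g(Q^{(m+1)})$ that preserve the $E^i_{pq}$ and the degree. Put
$$\fu=\bigcup_m\fu^{(m)}=\bigoplus_{d\neq0}\fu_d.$$
One copy of $\mathfrak{gl}_\infty$ for each vertex acts on $\fu$ by derivations. The algebra $\fu$ is generated by the $\fu_{\alpha_i}$. The module $\fu_{\alpha_i}$ has lowest weight $\sigma_i$. It is the tensor product of $V$ for the $i$-th copy and, for each child $j$, of $\Sym^{n}V_*$ for the $j$-th copy, where $n$ is the number of arrows $i\to j$. Unless stated otherwise, we let $\mathfrak{gl}_\infty$ act \emph{diagonally}. Then each $\fu_d$ lies in $\mathbb T$.

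Fix $d\ne0$ and $m>|d|$. Let $W_0$ be the subgroup of the Weyl group generated by the simple reflections other than those in the $\sigma_i$. Let $W(d)$ be the set of $w$ that have minimal length in $W_0w$ and for which $\gamma_w=\rho-w\rho$ has degree $d$. By \cite{GL}, $H_p(\fu^{(m)})_d$ is the direct sum of the irreducible $\bigoplus_i\mathfrak{gl}_{2m}$-modules with lowest weights $\gamma_w$, for $w\in W(d)$ of length $p$. In particular $\ell(w)\le|d|$.

By minimality, every connected component of the support of $w$ contains some $\sigma_i$. So the other simple roots in the support have one of the forms
$$\beta_{i,-r-1}-\beta_{i,-r}\quad(\text{the $\lambda^i$-tail}),\qquad
\beta_{i,r}-\beta_{i,r+1}\quad(\text{the $\mu^i$-tail}),$$
with $1\le r<|d|$. Hence $W(d)$ does not depend on $m$. Since $\gamma_w$ is a lowest weight,
$$\gamma_w=\sum_{i\in I}\sum_{r\ge1}(\lambda^i_r\beta_{i,-r}-\mu^i_r\beta_{i,r})$$
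for partitions $\lambda^i,\mu^i$ with $|\lambda^i|=d_i$ and $|\mu^j|=\sum_{i\to j}d_i$. These partitions determine $w$.

\begin{lemma}\label{Hu}
The module $H_p(\fu)_d$ is the direct sum of the $\bigotimes_iL_{\lambda^i,\mu^i}$ over a subset of the $w\in W(d)$ of length $p$.
\end{lemma}
\begin{proof}
Homology commutes with direct limits. The sizes $|\lambda^i|$ and $|\mu^i|$ are the same for all $w\in W(d)$. By the branching rule, the summand of $H_p(\fu^{(m)})_d$ indexed by $w$ therefore occurs just once in $H_p(\fu^{(m+1)})_d$, namely in the summand indexed by $w$. So on each summand the transition map is zero or the standard inclusion, up to a scalar.
\end{proof}

\subsection{An estimate in the Weyl group}

\begin{lemma}\label{weyl}
Let $w\in W(d)$, choose partitions $\nu^i\subset\lambda^i\cap(\mu^i)^T$, and put $h=\ell(w)-\sum_i|\nu^i|$.
\begin{enumerate}
\item We have $h\ge1$.
\item If $h=1$, then $d$ is local with some top $s$. Each $\lambda^i$ is a column, each $\mu^i$ is a row, $\nu^s=\emptyset$, and $\nu^i=\lambda^i$ for $i\ne s$.
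\item If $h=2$ and $Q$ is a multitree, then $\ell(w)=|d|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a reduced word for $w$. Let $t_i$, $u_i$ and $v_i$ count its letters belonging to $\sigma_i$, to the $\lambda^i$-tail and to the $\mu^i$-tail, respectively.

Read the word from right to left. The letter of a simple root $\alpha$ changes $\gamma$ by the positive multiple $(1-(\gamma,\alpha))\alpha$. Follow the sequences $(\lambda^i_r-r)_r$ and $(\mu^i_r-r)_r$, which all start as $(-1,-2,\dots)$. A tail letter swaps two adjacent entries of the corresponding sequence. The letter of $\sigma_i$ increases the first entry of the $\lambda^i$-sequence, and of the $\mu^j$-sequence for each child $j$ of $i$.

If a partition $\kappa$ has Frobenius leg lengths $b_1>\dots>b_k$, then none of the numbers $-b_c-1$ occurs in $(\kappa_r-r)_r$. The entries that started with these values must each have been brought to the first position and increased. A swap moves only one entry forward. Therefore
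\begin{equation}\label{ineq}
\rk\lambda^i\le t_i,\quad\leg\lambda^i\le u_i,\quad\rk\mu^j\le\sum_{i\text{ parent of }j}t_i,\quad\leg\mu^j\le v_j.
\end{equation}
It follows that $h=\sum_ih_i$, where each of the three terms in
\begin{equation}\label{hi}
h_i=(t_i-\rk\nu^i)+(u_i-\leg\nu^i)+(v_i-\leg(\nu^i)^T)
\end{equation}
is nonnegative.

Let $\Sigma=\{i:t_i>0\}$, which is the support of $d$. Call $s\in\Sigma$ a \emph{source} if it has no parent in $\Sigma$. For a source we have $\mu^s=\nu^s=\emptyset$, so $h_s\ge t_s\ge1$. This proves (1).

Call $j$ \emph{twisted} if $v_j>0$. A twisted vertex has a parent in $\Sigma$, and $u_i=0$ for $i\notin\Sigma$. Suppose that $i\in\Sigma$ has no twisted child. Then the component of $\sigma_i$ in the support of $w$ is a diagram of type $\mathbb A$ with end $\sigma_i$. Minimality forces the corresponding factor of $w$ to be the product of its simple reflections, in order from $\sigma_i$. Thus
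\begin{equation}\label{column}
t_i=1\quad\text{and}\quad\lambda^i=(1^{u_i+1}).
\end{equation}

Assume first that no vertex is twisted. Then the $\lambda^i$ are columns, the $\mu^i$ are rows, $\ell(w)=|d|$ and $h=\sum(|\lambda^i|-|\nu^i|)$. This gives (3). If $h=1$, there is a single source $s$, with $d_s=1$, and $\nu^i=\lambda^i$ for $i\ne s$. The inclusions $\nu^i\subset(\mu^i)^T$ then say that $d$ is local. This gives (2).

Now assume that there is a twisted vertex, and choose one, $k$, that has no twisted child. By \eqref{column}, $\lambda^k$ and $\nu^k$ are columns (possibly empty) and $t_k\le1$. So $h_k\ge v_k\ge1$. As $k$ is not a source, $h\ge2$, which completes the proof of (2).

Suppose that $h=2$ and $Q$ is a multitree. Then there is a unique source $s$, we have $t_s=1$, and $h_i=0$ for $i\ne s,k$. All vertices of $\Sigma$ are $\le s$, so no vertex has two parents in $\Sigma$. Let $i\in\Sigma\setminus\{s,k\}$ have the parent $j\in\Sigma$. By \eqref{hi} and \eqref{ineq},
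$$t_i=\rk\nu^i\le\rk\mu^i\le t_j.$$
By induction from $s$, we get $t_i=1$ for all $i\in\Sigma$. Each component of the support of $w$ contains just one $\sigma_i$, since no vertex has two parents in $\Sigma$.

By minimality, the factor of $w$ on this component is $s_{\sigma_i}w_i$, where $w_i\in W_0$ and every left descent of $w_i$ is adjacent to $\sigma_i$. On each tail, $w_i$ is therefore a product $s_1s_2\cdots s_b$ of consecutive reflections, starting next to $\sigma_i$. So $d_i=(w_i\rho,\sigma_i)$, which is the height of $w_i^{-1}\sigma_i$, equals $1+\ell(w_i)$. Summing over $\Sigma$ gives $|d|=\ell(w)$.
\end{proof}

\subsection{Injectivity and homology}

\begin{theorem}\label{hom}
Every $\fu_d$ is injective in $\mathbb T$. The Lie algebras $F_0(\fu)$ and $F_1(\fu)$ have the following properties.
\begin{enumerate}
\item $H_1(F_1(\fu))_d=0$ for $|d|>1$.
\item $H_1(F_0(\fu))_d$ vanishes unless $d$ is local. It has dimension at most one and lies in $x$-degree $1$.
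\item If $Q$ is a multitree, then $H_2(F_0(\fu))$ lies in $x$-degree $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C$ be the degree $d$ part of the Chevalley--Eilenberg complex of $\fu$, with $C_p=(\Lambda^p\fu)_d$ in cohomological degree $-p$. Tensoring the resolutions of Theorem \ref{tensor} gives an injective resolution of the summand of $H_p(\fu)_d$ indexed by $w$. Its $k$-th term is
\begin{equation}\label{term}
\bigoplus_{\sum|\nu^i|=k}\ \bigotimes_iS_{\lambda^i/\nu^i}V\otimes S_{\mu^i/(\nu^i)^T}V_*.
\end{equation}
By Lemmas \ref{Hu} and \ref{weyl}(1), $H_p(\fu)_d$ has injective dimension at most $p-1$. Hence $\Hom_{D^b(\mathbb T)}(X,C)=0$ for every $X\in\mathbb T$.

By induction on $|d|$, the $C_p$ with $p\ge2$ are injective. They form a complex $C_{\ge2}$ concentrated in degrees $\le-2$, so $\Hom(X,C_{\ge2})=\Hom(X,C_{\ge2}[-1])=0$. The triangle $C_1[1]\to C\to C_{\ge2}\to$ now gives $\Ext^1(X,C_1)=\Hom(X,C)=0$. Thus $\fu_d=C_1$ is injective.

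By Lemma \ref{F}, $F_t(C)$ is the degree $d$ part of the Chevalley--Eilenberg complex of $F_t(\fu)$. Since $C$ is a bounded complex of injectives, there is a spectral sequence
$$R^kF_t(H_p(\fu)_d)\ \Longrightarrow\ H_{p-k}(F_t(\fu))_d.$$
For $t=0$ it respects the $x$-degree. So $H_h(F_t(\fu))_d$ is built from subquotients of the spaces obtained by applying $F_t$ to \eqref{term}, with $\ell(w)-k=h$. For $t=0$, such a space lies in $x$-degree $|d|-k$. Now (3) follows from Lemma \ref{weyl}(3).

For $h=1$, Lemma \ref{weyl}(2) shows that $d$ must be local and that only one choice of $w$ and $(\nu^i)$ occurs. The term \eqref{term} is then the last term of the resolution. It is the tensor product of $V$ with symmetric powers of $V_*$, so $F_t$ takes it to a line. This proves (2).

If also $|d|>1$, choose $i\ne s$ with $d_i>0$. The resolution of $L_{\lambda^i,\mu^i}$ ends with a surjection $V\otimes\Sym^{n+1}V_*\to\Sym^nV_*$. By Pieri's rule this is a multiple of the contraction. It stays surjective after applying $F_1$, because $\phi_1(\ve_{-1})=1$. The same then holds for the last map of the tensor product of the resolutions. So the relevant $R^kF_1$ vanishes, which proves (1).
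\end{proof}

\section{Root multiplicities of $\nt$}

\begin{proposition}\label{ident}
There are isomorphisms $F_1(\fu)\cong\mathfrak n^+(Q)$ and $F_0(\fu)\cong\fN$ of Lie algebras graded by $d$. The second one preserves the $x$-degree.
\end{proposition}
\begin{proof}
By Theorem \ref{hom}(1), $F_1(\fu)$ is generated by the lines $F_1(\fu_{\alpha_i})$. These are the root spaces of the real roots $\beta_{i,-1}-\sum_{i\to j}\beta_{j,-1}$. The map $\Dim P_i\mapsto\beta_{i,-1}$ is an isometry that takes the simple roots of $Q$ to these roots. So $(*)$ gives the first isomorphism.

For the second, we claim that each $z_d\in\fu^{(1)}$ is killed by all $E^i_{pq}$ with $p\ne1$ and $q\ne-1$. This holds for every $e_{j''}$, which is a tensor in $\ve_{-1}$ and $\ve_1^*$. If $|d|>1$, let $j$ be minimal in the support of $d$. Put $n=d_j$ and $c=d-n\alpha_j$. Then $c$ is local, and
$$z_d=(\ad e_{j''})^n(E^j_{1,-1})^nz_c.$$
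By induction the claim holds for $z_c$, and this settles the $E^i_{pq}$ with $i\ne j$.

For the $j$-th copy of $\mathfrak{gl}_\infty$, the module $\fu_c$ is a quotient of a sum of copies of $V_*^{\otimes N}$, where $N=\sum_{i\to j}d_i$. The vector $z_c$ has the weight of $(\ve_1^*)^N$. So there is a module map $\Sym^NV_*\to\fu_c$ sending $(\ve_1^*)^N$ to $z_c$. It follows that $E^j_{pq}(E^j_{1,-1})^nz_c$ vanishes unless $p=-1$, and in that case it is a multiple of the image $z$ of $(\ve_1^*)^{N-n}(\ve_{-1}^*)^{n-1}\ve_q^*$.

Since $c_j=0$, the vector $z$ is a lowest weight vector for the copy of $\mathfrak{sl}_2$ belonging to $\sigma_j$. The weight of $z_c$ is orthogonal to $\sigma_j$, because neither $j$ nor any child of $j$ lies in the support of $c$. Hence $z$ has $\mathfrak{sl}_2$-weight $-(n-1)$, and $(\ad e_{j''})^nz=0$. This proves the claim.

Thus $z_d\in F_0(\fu)$, and it has $x$-degree $1$. By Theorem \ref{hom}(2), $F_0(\fu)$ is generated by its part of $x$-degree $1$, and this part is isomorphic to $H_1(F_0(\fu))$. By the dimension bound there, it is spanned by the nonzero elements $z_d$. Lemma \ref{zd} now gives $F_0(\fu)=\iota(\fN)$. The gradings agree, because $M(\delta_M)$ has dimension $\dim M_i$ at $i''$, and $E_{-1,-1}$ counts the summands of $P^+$.
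\end{proof}

\begin{proof}[Proof of Theorem B]
By Propositions \ref{pi} and \ref{ident}, the injectivity of $\fu_d$, and Lemma \ref{F},
\[\dim\nt(d)=\dim F_0(\fu_d)=\dim F_1(\fu_d)=\dim\mathfrak n^+(Q)_d.\qedhere\]
\end{proof}

\begin{remark}\label{dynkin}
Let $Q$ be Dynkin. The structure constants of $\cH(C^1(\mathscr P))$ are Euler characteristics of varieties whose points over finite fields are counted by the Hall polynomials of \cite{RSZ}. So they are the values of those polynomials at $1$ (see \cite[\S6]{Re}). By Theorem B and Gabriel's theorem, our $\nt$ is spanned by all the $C_M$ with $M$ indecomposable. It is therefore the Lie algebra of \cite{RSZ}. This also gives a uniform proof of their generation theorem.
\end{remark}

\section{Defining relations of $\nt$}
Throughout this section $Q$ is a multitree.

\subsection{The two-term Lie algebra}
Suppose that $i\ge j$ and that both components of a radical map $P_k\to P_i\oplus P_j$ are nonzero. The unique path from $i$ to $k$ passes through $j$. So one component factors through the other, and the map is decomposable. This and the dual argument show that, for all $k$,
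\begin{equation}\label{cubic}
[x_i,[x_j,y_k]]=[y_i,[y_j,x_k]]=0\quad\text{if $i$ and $j$ are comparable.}
\end{equation}

\begin{proposition}\label{presM}
The relations \eqref{comm} and \eqref{cubic} are defining relations of $\fM$.
\end{proposition}
\begin{proof}
By Theorem \ref{hom} and Proposition \ref{ident}, $H_q(\fN)$ lies in $x$-degree $q$ for $q\le2$. The Hochschild--Serre spectral sequence for $\fN\subset\fM$ shows that $H_2(\fM)$ lies in $x$-degrees $\le2$. The duality $\Hom_A(-,A)$ gives an anti-isomorphism from $\fM$ to the corresponding algebra for $Q^{\rm op}$, and it exchanges $x_i$ and $y_i$. So $H_2(\fM)$ also lies in $y$-degrees $\le2$.

Let $\widetilde\fM$ be the Lie algebra defined by the relations, and let $\mathfrak K$ be the kernel of $\widetilde\fM\to\fM$. By the five-term exact sequence, $\mathfrak K/[\widetilde\fM,\mathfrak K]$ is a quotient of $H_2(\fM)$. It therefore suffices to show that $\mathfrak K$ vanishes when both degrees are at most $2$. We write juxtaposition for the adjoint action.

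If one of the two degrees is $0$, there is nothing to prove. In $x$-degree one, each homogeneous component of $\widetilde\fM$ is spanned by a monomial $y_{k_1}\cdots y_{k_r}x_i$. The relations make it zero unless the $k_a$ are pairwise incomparable and less than $i$. In that case there is an injective radical map $\bigoplus P_{k_a}\to P_i$, so the monomial is nonzero in $\fM$ by the proof of Lemma \ref{zd}. The case of $y$-degree one is dual.

It remains to treat the component of degree $x_ix_jy_ky_l$. It is spanned by
$$p=[x_i,y_ky_lx_j],\quad p'=[y_ky_lx_i,x_j],\quad r=[y_kx_i,y_lx_j],\quad r'=[y_lx_i,y_kx_j].$$
Suppose that $i$ and $j$ are comparable. Apply $y_l$ to $[x_i,y_kx_j]=0$ and to $[y_kx_i,x_j]=0$, and apply $y_k$ to $[x_i,y_lx_j]=0$. This gives $p=p'=-r=-r'$. If $i=j$, then also $p'=-p$, so the component is zero. If $p\ne0$, then $i\ne j$, and $k,l$ are incomparable and less than both $i$ and $j$. In that case $\iota(x_i)$ and $\iota(y_ky_lx_j)$ are root vectors for the real roots $\beta_{i,-1}$ and $\beta_{j,-1}-\beta_{k,1}-\beta_{l,1}$. Their pairing is $-1$, so $p$ is nonzero in $\fM$. The case in which $k$ and $l$ are comparable is dual.

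Finally, suppose that both pairs are incomparable. The objects of $\cE$ with $P^+$ a sum of copies of $P_i,P_j$ and $P^-$ a sum of copies of $P_k,P_l$ are then the representations of a bipartite quiver with four vertices. By Theorem \ref{SL}, the subalgebra of $\fM$ generated by $x_i,x_j,y_k,y_l$ is defined by the Serre relations. These are among \eqref{comm} and \eqref{cubic}, so $\mathfrak K$ vanishes in this degree too.
\end{proof}

\subsection{Passage to 1-cyclic complexes}
By the Jacobi identity, relations (a)--(c) say exactly the following: incomparable generators commute, and the generators indexed by a chain generate a subalgebra in which all brackets of length three vanish. We call such a subalgebra a \emph{chain subalgebra}.

\begin{lemma}\label{eta}
There are commuting derivations $\eta_k$, $k\in I$, of $\fL$ such that $\eta_k(e_i)=[e_k,e_i]$ if $i>k$, and $\eta_k(e_i)=0$ otherwise. If $k$ and $l$ are comparable, then $\eta_k\eta_l(e_i)=0$ for all $i$.
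\end{lemma}
\begin{proof}
The formula defines a derivation from the free Lie algebra to $\fL$. Consider a defining relation, and let $J$ be the set of indices occurring in it. If no element of $J$ is less than $k$, then $\eta_k$ agrees with $\ad e_k$ on the generators involved. If no element of $J$ is greater than $k$, then $\eta_k$ vanishes on them. In both cases it kills the relation.

Otherwise $J$ contains vertices $i,j$ with $i>k>j$, so $J$ is a chain. Any vertex between $i$ and $j$ lies, together with $k$, on the unique path from $i$ to $j$. So $J\cup\{k\}$ is a chain. The image of the relation is then a sum of brackets of length four in a chain subalgebra, and it vanishes. Thus $\eta_k$ descends to $\fL$.

Let $k$ and $l$ be comparable. Then $\eta_k\eta_l(e_i)$ can be nonzero only if $i>k$ and $i>l$. In that case it is a sum of brackets of length three in a chain subalgebra, so it is zero. If $k$ and $l$ are incomparable, then $\eta_k\eta_l(e_i)$ equals $[e_l,[e_k,e_i]]$ when $i>k$ and $i>l$, and is zero otherwise. This is symmetric in $k$ and $l$. So the $\eta_k$ commute.
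\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem A]
By \eqref{comm} and \eqref{cubic}, the elements $x_i+y_i$ satisfy (a)--(c). Since $\pi$ is injective, we get a surjection $\psi:\fL\to\nt$ with $\psi(e_i)=C_{P_i}$.

Form the semidirect product $\fL\rtimes\bigoplus_k\C\eta_k$, and put $\xi_i=e_i-\eta_i$. We check that $x_i\mapsto\xi_i$, $y_i\mapsto\eta_i$ respects the relations of $\fM$. We have
$$[\xi_i,\xi_j]=[e_i,e_j]-\eta_i(e_j)+\eta_j(e_i)=0,\qquad[\eta_j,\xi_i]=\eta_j(e_i),$$
which gives \eqref{comm}. Let $i$ and $j$ be comparable. Then $[\eta_i,[\eta_j,\xi_k]]=\eta_i\eta_j(e_k)=0$ by Lemma \ref{eta}. By \eqref{comm}, the element $[\xi_i,[\xi_j,\eta_k]]$ vanishes unless $i>k$ and $j>k$. In that case it equals $[e_i,[e_j,e_k]]-\eta_i([e_j,e_k])$, a sum of brackets of length three in a chain subalgebra. This gives \eqref{cubic}.

Proposition \ref{presM} now yields a homomorphism $\tau:\fM\to\fL\rtimes\bigoplus\C\eta_k$ with $\tau(x_i+y_i)=e_i$. The composite $\tau\pi\psi$ is the inclusion of $\fL$. Hence $\psi$ is injective.
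\end{proof}

The \emph{comparability graph} of $Q$ has vertex set $I$ and an edge between $i$ and $j$ whenever $a_{ij}\ne0$.

\begin{corollary}\label{graph}
Two Dynkin quivers have isomorphic Lie algebras $\nt$ if and only if their comparability graphs are isomorphic.
\end{corollary}
\begin{proof}
Chains are the cliques of the comparability graph, so by Theorem A the graph determines $\nt$. Conversely, the $\mathbb N^I$-grading gives a maximal torus of derivations of the nilpotent Lie algebra $\nt$, and all maximal tori are conjugate by Mostow's theorem (see \cite{Sa}). So an isomorphism can be chosen to match the tori. It then matches the lines $\C C_{P_i}$, which are the weight spaces not contained in the derived algebra. Finally, $[C_{P_i},C_{P_j}]\ne0$ exactly when $a_{ij}\ne0$.
\end{proof}

\section{Quivers with parallel paths}

\begin{proof}[Proof of the ``only if'' part of Theorem A]
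Suppose that there are two paths from $i$ to $j$. Choose $\delta:P_j\to P_i^2$ with linearly independent components. Then $x_i*x_i*y_j$ and $x_i*y_j*x_i$ vanish at $\delta$, while $y_j*x_i*x_i$ has the value $\chi(\mathbb P^1)=2$. By Proposition \ref{pi}, $(\ad C_{P_i})^2(C_{P_j})$ takes the value $2$ at $C_\delta$. So relation (a) fails.
\end{proof}

\begin{proof}[Proof of Theorem C]
We construct infinitely many independent classes in $H^2(\nt)$.

Consider the objects of $\cE$ of the form $P_3\otimes U_3\to(P_1\otimes U_1)\oplus(P_2\otimes U_2)$. Such an object amounts to linear maps $U_3\to U_1$ and $U_3\to U_1\oplus U_2$. These objects form an exact category equivalent to the category of representations of the quiver with arrows $1\to2$, $3\to1$, $3\to2$ in which the arrow $1\to2$ is injective. By Theorem \ref{SL}, the Lie algebra generated by $x_1,x_2,y_3$ therefore embeds in the positive part of the Kac--Moody algebra of the triangle. Its generators go to $[e_1,e_2]$, $e_2$, $e_3$, where now the $e_i$ are the Chevalley generators.

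Compose $\pi$ with the graded projection of $\fM$ that kills $x_3,y_1,y_2$, with this embedding, and with the map $e_1\mapsto E_{12}$, $e_2\mapsto E_{23}$, $e_3\mapsto tE_{31}$. We obtain a homomorphism $\nt\to\mathfrak{sl}_3[t]$ with
$$C_{P_1}\mapsto E_{13},\qquad C_{P_2}\mapsto E_{23},\qquad C_{P_3}\mapsto tE_{31}.$$
Its image lies in $\mathfrak{sl}_2[t]\ltimes\C^2[t]$, where $\mathfrak{sl}_2$ is generated by $E_{13},E_{31}$ and $\C^2$ is spanned by $E_{21},E_{23}$. The invariant symplectic form on $\C^2$ defines a $\C[t]$-valued 2-cocycle on this semidirect product. Let $\omega_n$ be the pullback to $\nt$ of its coefficient of $t^n$. It is homogeneous of degree $(n-1,2,n)$. For $n\ge1$ it is nonzero, because the image contains $E_{23}$ and $t^nE_{21}$.

We claim that $\nt$ is zero in degree $(n-1,2,n)$ for $n\ge2$. Otherwise there is an indecomposable module $M$ whose minimal resolution has $P^+\oplus P^-\cong P_1^{n-1}\oplus P_2^2\oplus P_3^n$. Here $P_1$ can occur only in $P^+$, and $P_3$ only in $P^-$. So
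$$\Dim M=(n-1)\Dim P_1+c\,\Dim P_2-n\,\Dim P_3,\qquad c\in\{0,\pm2\},$$
and $\frac12(\Dim M,\Dim M)=1-c+c^2$. By Kac's theorem \cite{K}, $c=0$ and $M$ is the only indecomposable module of its dimension vector. But the indecomposable Kronecker map $P_3^n\to P_1^{n-1}$ is the minimal resolution of such a module, and it does not involve $P_2$. This contradiction proves the claim.

Thus, for $n\ge2$, the cocycle $\omega_n$ is not a coboundary. These classes have distinct degrees, so $H^2(\nt)$ is infinite dimensional. Hence $\nt$ is not finitely presented.
\end{proof}

\end{document}
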